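\documentclass[prb,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\kk}{{\bf k}}
\newcommand{\nn}{{\bf n}}
\newcommand{\hh}{{\bf h}}
\newcommand{\bs}{{\bf s}}
\newcommand{\bS}{{\bf S}}
\newcommand{\om}{\boldsymbol{\omega}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\avv}[1]{\langle\!\langle #1\rangle\!\rangle}
\begin{document}
\title{Exchange-limited spin dephasing in $n$-type GaAs quantum wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the D'yakonov-Perel' spin dephasing of a polarized electron gas in GaAs (100) quantum wells under moderate magnetic fields. We use the kinetic Bloch equations with the Hartree-Fock term, Fermi statistics, and the phonon, impurity and Coulomb scattering. Weng and Wu [Phys. Rev. B {\bf 68}, 075312 (2003)] found numerically that the Hartree-Fock term lengthens the spin dephasing time. We show that this term also sets a lower limit on the dephasing time which is independent of the scattering. For any finite momentum grid, we first prove that at weak spin-orbit coupling the polarization follows a closed nonlinear equation. The error is uniform in the scattering strength, from the collisionless limit to motional narrowing. We then prove that in the Voigt configuration the dephasing time obeys $\tau\ge4/(3R)$. Here $R=\av{h_x,L^{-1}h_x}$ contains only the spin-orbit field $h_x$ and the exchange operator $L$, and the constant $4/3$ is optimal. For the screened Coulomb interaction and the full Dresselhaus term we obtain a closed-form limit at any polarization and degeneracy. The relaxation-time formula used so far becomes a rigorous inequality, and for a nondegenerate gas $\tau$ is shown to increase strictly with the polarization.
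\end{abstract}

\maketitle

\section{Introduction}

The use of electron spins in semiconductor devices depends on how long a spin polarization survives. In $n$-type GaAs quantum wells (QWs) this time is governed by the D'yakonov-Perel' (DP) mechanism.\cite{dp} Each spin precesses about a spin-orbit field $\hh_\kk$ which depends on the wave vector, and spin-conserving scattering makes the resulting dephasing irreversible. Electron-electron collisions take part in this process together with phonons and impurities.\cite{gi02,weng} The spin dephasing time (SDT) is therefore sensitive to all the scattering in a sample.

Weng and Wu solved the kinetic Bloch equations numerically at large spin polarization $P$ and found that the SDT grows strongly with $P$.\cite{weng} They traced the growth to the Hartree-Fock (HF) term of the Coulomb interaction. Stich {\em et al.} observed the effect and reproduced their data with numerical solutions of the same equations.\cite{stich} Glazov and Ivchenko included the HF term in the perturbative DP theory and analyzed its dependence on the polarization.\cite{gi04} The effect is usually summarized by the estimate\cite{jiang,review,yu}
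\begin{equation}
\tau\simeq\tau_0\,\bigl(1+\Omega_{\rm HF}^2\tau_p^2\bigr),
\label{lorentz}
\end{equation}
where $\tau_0\propto1/\tau_p$ is the DP time, $\Omega_{\rm HF}$ is an average exchange field and $\tau_p$ is a momentum scattering time. The same factor appears in the Leggett-Rice effect,\cite{leggett} and exchange also protects the spin coherence of trapped atoms.\cite{deutsch}

Equation~(\ref{lorentz}) has a minimum as a function of $\tau_p$. This suggests that scattering cannot shorten the SDT of a polarized gas indefinitely, but it does not establish such a limit. Inelastic and Coulomb scattering have no single relaxation time. The HF field depends on $\kk$ and moves with the spins, so it is an integral operator, and in general it does not commute with the scattering operator. Moreover, the equations are nonlinear, and the usual DP expansion assumes that scattering is faster than the spin-orbit precession. A numerical solution avoids these difficulties, but only for one choice of the scattering rates.

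In this paper we prove that the limit exists and find its optimal value. To our knowledge, no such scattering-independent bound has been derived from the kinetic Bloch equations before. We make no relaxation-time approximation, and we cover weak as well as strong scattering.

The paper is arranged as follows. Section~II gives the kinetic equations and the two operators that control their solution. In Sec.~III(A) we reduce the equations to one for the total spin. The optimal bound is derived in Sec.~III(B). Its polarization dependence is obtained in Sec.~III(C), and its dependence on temperature, density and well width in Sec.~III(D). We conclude in Sec.~IV.

\section{Kinetic Equations}

We consider the lowest subband of a (100) QW of width $a$, grown along $z$, and set $\hbar=k_B=1$. The dispersion is $\varepsilon_\kk=k^2/2m^*$. With $k_a=\pi/a$, the Dresselhaus field is
\begin{equation}
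\hh_\kk=\gamma\bigl(k_x(k_y^2-k_a^2),\;k_y(k_a^2-k_x^2),\;0\bigr).
\end{equation}
Let $\rho_\kk$ be the $2\times2$ density matrix and $\bs_\kk={\rm Tr}(\boldsymbol\sigma\rho_\kk)$. We write $N=\sum_\kk{\rm Tr}\rho_\kk$, $\bS=\sum_\kk\bs_\kk$, $P=|\bS|/N$ and $\nn=\bS/|\bS|$. In matrix form the kinetic Bloch equations are\cite{weng,review}
\begin{align}
\dot\rho_\kk&=-\tfrac{i}{2}\,[{\bf b}_\kk\cdot\boldsymbol\sigma,\rho_\kk]+\nu I_\kk,\label{kbe}\\
{\bf b}_\kk&=\delta\,(\om+\hh_\kk)-\sum_{\kk'}V_{\kk-\kk'}\bs_{\kk'}.
\end{align}
Here $\om=g\mu_B{\bf B}$, and $V_{\bf q}>0$ is the screened Coulomb potential. It may depend smoothly on the occupations ${\rm Tr}\rho_\kk$ through the screening.

We have inserted two dimensionless parameters. Small $\delta$ means that the Zeeman and spin-orbit energies are small compared with the exchange energy. The scattering strength $\nu\ge0$ is arbitrary. The formulas for a given sample are recovered by setting $\delta=\nu=1$.

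The scattering term is
\begin{align}
I_\kk&=\tfrac12\sum_{\kk'}\Bigl(W_{\kk'\kk}\{\rho_{\kk'},1-\rho_\kk\}\nonumber\\
&\qquad\qquad-W_{\kk\kk'}\{\rho_\kk,1-\rho_{\kk'}\}\Bigr),\label{scatt}\\
W_{\kk\kk'}&=W^0_{\kk\kk'}+\sum_{{\bf p}{\bf p}'}w_{\kk\kk'}^{{\bf p}{\bf p}'}\,{\rm Tr}[\rho_{\bf p}(1-\rho_{{\bf p}'})].
\end{align}
The rate $W^0_{\kk\kk'}$ describes transitions $\kk\to\kk'$ due to phonons and impurities. It obeys detailed balance at the lattice temperature $T$: with $y_\kk=e^{-\varepsilon_\kk/T}$, the product $y_\kk W^0_{\kk\kk'}$ is symmetric. The Coulomb weight $w$ is $2\pi V^2_{\kk-\kk'}$ times the conservation laws for energy and momentum in the collision $\kk{\bf p}\to\kk'{\bf p}'$. The term $I_\kk$ is covariant under spin rotations and conserves $N$ and $\bS$.

We make two assumptions.
\begin{itemize}
\item[(i)] As in a numerical solution, $\kk$ runs over a finite grid, which may be arbitrarily large. The grid and the rates have the symmetry of the square.
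\item[(ii)] The linearized scattering term has no conserved quantities other than $N$ and $\bS$. This holds, for example, if the transitions $W^0$ connect all the states.
\end{itemize}

For $\delta=0$, Eq.~(\ref{kbe}) has a stationary state for each $\nn$ and each $0<P<1$. In this state $\rho_\kk$ is diagonal along $\nn$, with eigenvalues
\begin{equation}
f_{\kk\pm}=\zeta_\pm y_\kk/(1+\zeta_\pm y_\kk),
\end{equation}
where $\zeta_+>\zeta_-$ are the fugacities. We start from such a state with polarization $P_0$, as in Ref.~\onlinecite{weng}. We put $m_\kk=f_{\kk+}-f_{\kk-}>0$ and $M=\sum_\kk m_\kk=NP$, and define
\begin{equation}
\av{\phi}=\frac1M\sum_\kk m_\kk\phi_\kk,\qquad\av{\phi,\psi}=\av{\phi^*\psi}.
\end{equation}

We now tilt the spins slightly, $\bs_\kk=m_\kk(\nn+\phi_\kk)$ with $\phi_\kk\perp\nn$. Vectors transverse to $\nn$ are treated as complex numbers, with $i$ acting as $\nn\times$. To first order the HF term gives $\dot\phi=-iL\phi$, where
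\begin{equation}
(L\phi)_\kk=\sum_{\kk'}V_{\kk-\kk'}m_{\kk'}(\phi_\kk-\phi_{\kk'}).
\label{L}
\end{equation}

In the scattering term, the traces in $W$ do not change to first order in $\phi$. The off-diagonal element of $\{X,Y\}$ is $X_{+-}{\rm Tr}Y+Y_{+-}{\rm Tr}X$. With $\bar f=(f_++f_-)/2$, the off-diagonal element $\rho^{+-}_\kk$ therefore obeys a master equation with the rates
\begin{equation}
G_{\kk\kk'}=W_{\kk\kk'}(1-\bar f_{\kk'})+W_{\kk'\kk}\bar f_{\kk'}.
\end{equation}
In the stationary state $y_\kk W_{\kk\kk'}$ is symmetric. For the Coulomb part this follows from energy conservation and from $f_{\bf p}(1-f_{{\bf p}'})y_{{\bf p}'}=f_{{\bf p}'}(1-f_{\bf p})y_{\bf p}$, which holds for each spin. Let $\bar\zeta=(\zeta_++\zeta_-)/2$ and $D_\kk=(1+\zeta_+y_\kk)(1+\zeta_-y_\kk)$. Substituting the Fermi functions gives
\begin{align}
m_\kk G_{\kk\kk'}&=y_\kk W_{\kk\kk'}\,\frac{\zeta_+-\zeta_-}{D_\kk D_{\kk'}}\nonumber\\
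&\quad\times\bigl[1+\bar\zeta(y_\kk+y_{\kk'})+\zeta_+\zeta_-y_\kk y_{\kk'}\bigr],
\label{balance}
\end{align}
which is symmetric in $\kk$ and $\kk'$. The scattering thus gives $\dot\phi=-\nu C\phi$, with
\begin{equation}
(C\phi)_\kk=\sum_{\kk'}G_{\kk\kk'}(\phi_\kk-\phi_{\kk'}).
\label{C}
\end{equation}

It follows that $L$ and $C$ are real and symmetric in the {\em same} inner product, at any polarization and degeneracy:
\begin{align}
\av{\phi,L\phi}&=\frac1{2M}\sum_{\kk\kk'}V_{\kk-\kk'}m_\kk m_{\kk'}|\phi_\kk-\phi_{\kk'}|^2,\label{formL}\\
\av{\phi,C\phi}&=\frac1{2M}\sum_{\kk\kk'}m_\kk G_{\kk\kk'}|\phi_\kk-\phi_{\kk'}|^2.
\end{align}
Both are positive definite on the functions with $\av\phi=0$, and all inverses below are taken on that space.

For diagonal $\rho_\kk$, Eq.~(\ref{scatt}) is the ordinary Boltzmann integral. We denote its linearization by $-C_\parallel$. As usual, $C_\parallel$ is symmetric and nonnegative in the inner product with weight $1/[f(1-f)]$. By assumption (ii) it is positive definite on perturbations that leave both spin densities unchanged.

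\section{Analytical Results}

\subsection{Temporal evolution of the total spin}

We first show that the polarization is determined by one complex function of $P$,
\begin{equation}
z=\Gamma-i\Lambda=\av{h_x,(\nu C+iL)^{-1}h_x}.
\label{z}
\end{equation}
Let $\bar\bS(t)$, with polarization $\bar P$ and direction $\bar\nn$, be the solution of
\begin{align}
\dot{\bar\bS}=\delta\,\om\times\bar\bS-\delta^2\bigl[&\Gamma(\bar P)(\bar\bS+\bar S_z\hat{\bf z})\nonumber\\
&+\Lambda(\bar P)\,\bar n_z\,\hat{\bf z}\times\bar\bS\bigr]
\label{reduced}
\end{align}
with $\bar\bS(0)=\bS(0)$. The term with $\Gamma$ is the dephasing. The term with $\Lambda$ acts as an anisotropy field along the growth axis.

{\em Result 1.} Fix $0<P_1<P_0<1$ and $t_0>0$. There are constants $c$ and $\delta_0>0$, independent of $\nu$, such that the solution of the full equations (\ref{kbe}) satisfies
\begin{equation}
|P(t)-\bar P(t)|\le c\,\delta
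\label{result1}
\end{equation}
for all $\delta<\delta_0$ and all $\nu\ge0$, as long as $t\le t_0/\delta^2$ and $\bar P\ge P_1$. For $\nu\ge\delta$ one also has $|\bS-\bar\bS|\le c\,\delta N$.

The proof has four steps.

{\em Step 1: Variables.} The coherent term rotates each $\bs_\kk$ and leaves the eigenvalues $\lambda_{\kk\pm}$ of $\rho_\kk$ unchanged. We therefore use these eigenvalues as variables. Put $Q=\sum_\kk|\bs_\kk|$. Within this proof $f$, $m$, $L$ and $C$ are evaluated at polarization $Q/N$, so that $M=Q$. Define
\begin{equation}
\xi_{\kk\pm}=\lambda_{\kk\pm}-f_{\kk\pm},\qquad
\phi_\kk=[\bs_\kk-(\nn\cdot\bs_\kk)\nn]/m_\kk .
\end{equation}
Then $\sum_\kk\xi_{\kk\pm}=0$ and $\av\phi=0$ exactly. The set $(Q,\nn,\xi,\phi)$ is a smooth coordinate system near the stationary states, and $\xi=\phi=0$ initially.

We measure $\xi$ and $\phi$ in the two norms of Sec.~II and write $r=\|\xi\|+\|\phi\|^2$. Since $(\nn\cdot\bs_\kk)^2=|\bs_\kk|^2-m_\kk^2|\phi_\kk|^2$,
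\begin{equation}
\nn\cdot\bs_\kk=m_\kk+O(r),\qquad|\bS|=Q+O(\|\phi\|^2).
\label{SQ}
\end{equation}
All estimates are uniform in $\nu$, in $\nn$, and in $Q/N\in[P_1/2,(1+P_0)/2]$. They will show that $Q/N=\bar P+O(\delta)$, so $Q/N$ does not leave this interval.

{\em Step 2: Equations of motion.} A spin rotation by $\pi$ about $\nn$ maps $\phi$ to $-\phi$ and fixes $Q$ and $\xi$. Hence the scattering rates of $Q$ and $\xi$ are even in $\phi$, and that of $\phi$ is odd. At $\phi=0$ the scattering conserves $Q$, because there $Q=|\bS|$. This gives
\begin{align}
\dot Q&=O(\nu\|\phi\|^2),\label{Qdot}\\
\dot\xi&=-\nu C_\parallel\xi+O\bigl(\nu\|\xi\|^2+\nu\|\phi\|^2\bigr).\label{xidot}
\end{align}
Neither the HF term nor the scattering changes $\bS$. Since $\av\hh=0$,
\begin{align}
\dot\bS&=\delta\,\om\times\bS+\delta M\av{\hh\times\phi}+O(\delta r),\label{Sdot}\\
\dot\nn&=\delta\,\om\times\nn+i\delta\av{(\nn\cdot\hh)\phi}+O(\delta r).\label{ndot}
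\end{align}

Let $D_t$ be the time derivative followed by projection transverse to $\nn$. The transverse part of $\dot\bs_\kk$ equals $m_\kk D_t\phi_\kk+\dot m_\kk\phi_\kk+(\nn\cdot\bs_\kk)\dot\nn$. On inserting Eqs.~(\ref{kbe}) and (\ref{ndot}), the terms with $\om\times\nn$ cancel, and
\begin{equation}
D_t\phi=\delta\,\hh\times\nn-A\phi+O\bigl(\delta r+(1+\nu)r\|\phi\|\bigr).
\label{phidot}
\end{equation}
Here $A=\nu C+i(L-\delta J)$ and $J\phi=\nn\cdot(\om+\hh)\phi-\av{(\nn\cdot\hh)\phi}$.

The operator $J$ is Hermitian on functions with zero mean. For small $\delta$ there is therefore a $c_1>0$ such that
\begin{equation}
{\rm Re}\av{\phi,A\phi}\ge c_1\nu\|\phi\|^2,\quad{\rm Im}\av{\phi,A\phi}\ge c_1\|\phi\|^2 .
\label{coercive}
\end{equation}
Consequently $\|A^{-1}\|=O(1/(1+\nu))$. The derivatives of $A^{-1}$ with respect to $Q$ and $\nn$ are also bounded uniformly in $\nu$.

{\em Step 3: The case $\nu\ge K\delta^2$.} The constant $K$ is chosen below. We subtract from $\phi$ the part that follows $\bS$ adiabatically. Let
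\begin{equation}
\chi_1=\delta A^{-1}(\hh\times\nn),\qquad\chi_2=-A^{-1}{\cal D}\chi_1,
\end{equation}
where ${\cal D}$ is $D_t$ evaluated along the pure Larmor motion $\dot\nn=\delta\,\om\times\nn$ at fixed $Q$. Then $\chi_2=O(\delta^2)$, and $\|\chi_1+\chi_2\|\le c_0\delta$ for some $c_0$. The remainder $u=\phi-\chi_1-\chi_2$ obeys
\begin{align}
D_tu=&-Au+({\cal D}-D_t)\chi_1-D_t\chi_2\nonumber\\
&+O\bigl(\delta r+(1+\nu)r\|\phi\|\bigr).
\label{udot}
\end{align}

Suppose that up to some time
\begin{equation}
\|\phi\|\le4c_0\delta,\qquad\|\xi\|\le c_2\delta^2 .
\label{boot}
\end{equation}
Then $\dot Q=O(\nu\delta^2)$ and $\dot\nn-\delta\,\om\times\nn=O(\delta^2)$. Every term in Eq.~(\ref{udot}) other than $-Au$ is thus $O((1+\nu)\delta^3)$. The norms depend on $Q$ and change at the relative rate $O(\nu\delta^2)$, which is small compared with the damping. Equation~(\ref{coercive}) therefore gives
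\begin{equation}
\|u(t)\|\le c_0\delta\,e^{-c_1\nu t/2}+c_3\delta^3(1+1/\nu),
\label{ubound}
\end{equation}
where $c_3$ depends on $c_2$ but not on $K$. In the same way, Eq.~(\ref{xidot}) gives $\|\xi\|\le c_4(16c_0^2\delta^2+c_2^2\delta^4)$, where $c_4$ is independent of $c_2$.

We choose $c_2=32c_4c_0^2$ and then $K=c_3/c_0$. For small $\delta$, both inequalities (\ref{boot}) are recovered with strict sign. By continuity they hold throughout, and so does Eq.~(\ref{ubound}).

If $K\delta^2\le\nu\le\delta$, Eq.~(\ref{Qdot}) shows that $Q$ changes by $O(\nu\delta^2t)=O(\delta)$. By Eq.~(\ref{SQ}), $P=P_0+O(\delta)$. Equation~(\ref{GL}) below gives $\Gamma=O(\nu)$, so also $\bar P=P_0+O(\delta)$. This proves Eq.~(\ref{result1}) in this range.

If $\nu\ge\delta$, we insert
\[
\phi=\delta(\nu C+iL)^{-1}(\hh\times\nn)+u+O(\delta^2)
\]
into Eq.~(\ref{Sdot}). The reflections $k_x\to-k_x$ and $k_x\leftrightarrow k_y$ show that the matrix $\av{h_j,(\nu C+iL)^{-1}h_l}$, with $j,l\in\{x,y\}$, is $z$ times the unit matrix. The first term of $\phi$ thus contributes to $\av{\hh\times\phi}$ the amount
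\begin{align}
&\delta\sum_{j=x,y}{\bf e}_j\times\bigl[(\Gamma-\Lambda\,\nn\times)({\bf e}_j\times\nn)\bigr]\nonumber\\
&\qquad=-\delta\bigl[\Gamma(\nn+n_z\hat{\bf z})+\Lambda n_z\,\hat{\bf z}\times\nn\bigr].
\end{align}
Hence $\bS$ obeys Eq.~(\ref{reduced}) with an error $O(\delta^3+\delta\|u\|)$. By Eq.~(\ref{ubound}), the integral of this error up to $t_0/\delta^2$ is $O(\delta+\delta^2/\nu)=O(\delta)$. The Larmor term does not change $|\bS-\bar\bS|$, and the other terms have Lipschitz constant $O(\delta^2)$. Gronwall's inequality gives $\bS-\bar\bS=O(\delta)$.

{\em Step 4: The case $\nu\le K\delta^2$.} Here the damping is too weak, and we use the energy instead, as in the energy-Casimir method.\cite{holm} Let
\begin{align}
X&=\tfrac12\sum_{\kk\kk'}V_{\kk-\kk'}\bigl(|\bs_\kk||\bs_{\kk'}|-\bs_\kk\cdot\bs_{\kk'}\bigr)\nonumber\\
&=\tfrac12M\av{\phi,L\phi}+O(r\|\phi\|^2).
\end{align}
The coherent motion $\dot\bs_\kk={\bf b}_\kk\times\bs_\kk$ conserves the HF energy and all the eigenvalues. It therefore conserves
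\begin{equation}
Z=X+\delta\sum_\kk(\om+\hh_\kk)\cdot\bs_\kk+\|\xi\|^2 .
\end{equation}
Put $Y=\|\xi\|^2+\|\phi\|^2$. Near the stationary states $Y\le{\rm const}\times|Z|+O(\delta)$, because $L$ is positive definite.

The scattering term is $O(\nu\sqrt Y)$ and the gradient of $Z$ is $O(\sqrt Y+\delta)$. Thus $\dot Z=O(\nu Y+\nu\delta^2)$, while $Z(0)=O(\delta)$. Since $\nu t\le Kt_0$, Gronwall's inequality gives $Y=O(\delta)$. Equations~(\ref{SQ}) and (\ref{Qdot}) now give $P=P_0+O(\delta)$. As before, $\bar P=P_0+O(\delta)$. This completes the proof.

We can now identify the SDT. From here on we absorb $\delta$ into $\hh$ and $\om$. Equation~(\ref{reduced}) implies
\begin{equation}
d\ln\bar P/dt=-(1+\bar n_z^2)\,\Gamma(\bar P).
\label{Pdot}
\end{equation}
In the Voigt configuration, $\om$ is along $x$ and $\bS(0)$ is along $z$. The Larmor precession is faster than the other terms of Eq.~(\ref{reduced}) by a factor of order $1/\delta$, so first-order averaging\cite{sanders} applies with error $O(\delta)$. After averaging, the square bracket in Eq.~(\ref{reduced}) becomes
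\[
\Gamma\,(\bar S_x,\tfrac32\bar S_y,\tfrac32\bar S_z)-\tfrac12\Lambda\,\bar n_x\,\hat{\bf x}\times\bar\bS .
\]
The averaged equation preserves $\bar S_x=0$, and $\bar P$ decays with the time constant
\begin{equation}
\tau(P)=2/[3\Gamma(P)].
\label{tau}
\end{equation}
To leading order, the incoherently summed coherence $\sum_\kk|\rho_\kk^{+-}|$ has the envelope $NP/2$. Thus $\tau$ is the SDT of Ref.~\onlinecite{weng}, taken at the instantaneous polarization.

\subsection{Scattering dependence of the spin dephasing time}

We next ask how large $\Gamma$ can be. For $\nu>0$ define
\begin{equation}
\Gamma_0=\av{h_x,(\nu C)^{-1}h_x},\qquad R=\av{h_x,L^{-1}h_x}.
\end{equation}
The first is the DP rate without the HF term. The second contains no scattering rates at all.

{\em Result 2.} For every scattering term of the form (\ref{scatt}),
\begin{equation}
\Gamma\le R/2,\qquad\mbox{that is,}\qquad\tau\ge\frac4{3R}.
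\label{floor}
\end{equation}
Moreover $\Gamma\le\Gamma_0$, and
\begin{equation}
\frac1\Gamma\ge\frac1{\Gamma_0}+\frac{\Gamma_0}{R^2}\qquad\mbox{if }\Gamma_0\le R.
\label{strong}
\end{equation}
At each $P$, equality can be attained in Eqs.~(\ref{floor}) and (\ref{strong}).

To prove this, let $\psi=(\nu C+iL)^{-1}h_x$. Then $z=\av{(\nu C+iL)\psi,\psi}$, so that
\begin{equation}
\Gamma=\nu\av{\psi,C\psi},\qquad\Lambda=\av{\psi,L\psi}.
\label{GL}
\end{equation}
We apply the Cauchy-Schwarz inequality to $z=\av{h_x,\psi}$, once with the form $L$ and once with $\nu C$:
\begin{equation}
\Gamma^2+\Lambda^2\le R\Lambda,\qquad\Gamma^2+\Lambda^2\le\Gamma_0\Gamma .
\label{discs}
\end{equation}
The first inequality reads $\Gamma^2+(\Lambda-R/2)^2\le R^2/4$, which gives Eq.~(\ref{floor}). The second gives $\Gamma\le\Gamma_0$.

Now write $1/z=\alpha+i\alpha'$. The inequalities (\ref{discs}) say that $\alpha'\ge1/R$ and $\alpha\ge1/\Gamma_0$. Therefore
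\begin{equation}
1/\Gamma=\alpha+\alpha'^2/\alpha\ge\alpha+1/(\alpha R^2).
\end{equation}
The right side increases for $\alpha\ge1/R$, which proves Eq.~(\ref{strong}).

Finally, by Eq.~(\ref{balance}) we may set $w=0$ and choose $W^0$, with detailed balance, so that $\nu G_{\kk\kk'}=\lambda V_{\kk-\kk'}m_{\kk'}$ for any $\lambda>0$. Then $\nu C=\lambda L$, $z=R/(\lambda+i)$ and $\Gamma_0=R/\lambda$. Equation~(\ref{strong}) is an equality for $\lambda\ge1$, and Eq.~(\ref{floor}) is an equality for $\lambda=1$. This completes the proof.

Equation~(\ref{discs}) confines $z$ to the intersection of two discs. Lens-shaped regions of this kind are familiar from the Bergman-Milton bounds on the permittivity of composites.\cite{bm} Here they arise because exchange and scattering are symmetric in a common inner product.

Results 1 and 2 together give a statement about the full nonlinear equations. By Eqs.~(\ref{Pdot}) and (\ref{floor}), $|d\bar P/dt|\le\bar PR(\bar P)$. Hence the time needed for the polarization to fall from $P_0$ to $P_1$ satisfies
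\begin{equation}
t_{P_0\to P_1}\ge[1-O(\delta)]\int_{P_1}^{P_0}\frac{dP}{P\,R(P)}
\label{time}
\end{equation}
for any field direction, {\em uniformly in the scattering strength}. In the Voigt configuration the right side is multiplied by $4/3$.

Equation~(\ref{strong}) also settles the status of the estimate (\ref{lorentz}). If $\Omega_{\rm HF}\tau_p$ is defined as $\Gamma_0/R$, that estimate is a lower bound on the SDT whenever $\Omega_{\rm HF}\tau_p\le1$. The inequality $\Gamma\le\Gamma_0$ shows that at moderate fields the HF term never accelerates the dephasing. The acceleration found by Yu and Wu\cite{yu} occurs when the Zeeman field is at least comparable to the HF field, which is outside the present regime.

There is a matching upper bound on the SDT. Let $\psi_0=L^{-1}h_x$, which is real. Then
\[
R=\av{\psi_0,(\nu C+iL)\psi}=\av{\nu C\psi_0-ih_x,\psi}.
\]
The Cauchy-Schwarz inequality with the form $\nu C$ gives $R^2\le(\nu\av{\psi_0,C\psi_0}+\Gamma_0)\,\Gamma$, or
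\begin{equation}
\frac1\Gamma\le\frac\eta{\Gamma_0}+\frac{\Gamma_0}{R^2},\qquad
\eta=\frac{\nu\Gamma_0\av{\psi_0,C\psi_0}}{R^2}.
\end{equation}
The number $\eta$ is independent of $\nu$. It measures how far $C$ is from being proportional to $L$. Choosing $\nu$ so that $\Gamma_0=\sqrt\eta\,R$, we find for any given scattering mechanism
\begin{equation}
\frac4{3R}\le\min_\nu\tau\le\sqrt\eta\;\frac4{3R}.
\end{equation}
The SDT diverges both for $\nu\to0$ and for $\nu\to\infty$. Additional scattering can therefore either shorten or lengthen it. This agrees with the opposite effects of impurities at high and at low polarization found in Ref.~\onlinecite{weng}.

\subsection{Spin polarization dependence of the spin dephasing time}

We now evaluate the limit. Let $\avv\cdots$ be the average over pairs $\kk,\kk'$ with weight $m_\kk m_{\kk'}/M^2$. Put $d=h_x(\kk)-h_x(\kk')$ and $q=|\kk-\kk'|$. For real $\phi$,
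\begin{align}
\av{h_x,\phi}&=\tfrac12\avv{d\,(\phi_\kk-\phi_{\kk'})},\nonumber\\
\av{\phi,L\phi}&=\tfrac12M\avv{V_q(\phi_\kk-\phi_{\kk'})^2},
\end{align}
and $R$ is the maximum of $\av{h_x,\phi}^2/\av{\phi,L\phi}$. The choice $\phi=h_x$ gives a lower bound, and the Cauchy-Schwarz inequality gives an upper bound:
\begin{equation}
\frac{\avv{d^2}^2}{2M\avv{V_qd^2}}\le R\le\frac{\avv{d^2/V_q}}{2M}.
\label{Rbounds}
\end{equation}
These are the Dirichlet and Thomson principles for a resistor network.\cite{doyle}

For the screened Coulomb potential, $V_q=v/(q+q_0)$ with $v=2\pi e^2/\kappa_0$ and $q_0=(e^2m^*/\kappa_0)\sum_\pm f_{0\pm}$. (Reference~\onlinecite{weng} prints $4\pi$ in place of $2\pi$, which would double the limits on $\tau$ below.) Since $h_x$ is odd in $\kk$, we have $\avv{d^2}=2\av{h_x^2}$ and $\avv{d^2q^2}=2\av{h_x^2}\bar q^2$, where
\begin{equation}
\bar q^2=\av{k^2}+\frac{\av{h_x^2k^2}+2\av{h_xk_x}^2}{\av{h_x^2}}.
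\end{equation}
We use $\avv{d^2q}^2\le\avv{d^2}\avv{d^2q^2}$ in Eq.~(\ref{Rbounds}) and obtain $R\le\av{h_x^2}(q_0+\bar q)/(vM)$. This proves the following.

{\em Result 3.} At any polarization and degeneracy, and for any scattering,
\begin{equation}
\tau(P)\ge\frac{4\Delta}{3\av{h_x^2}},\qquad
\Delta=\frac{2\pi e^2NP}{\kappa_0(q_0+\bar q)}.
\label{closed}
\end{equation}

The inequalities leading to Eq.~(\ref{closed}) do not involve the size of the grid, so we may evaluate the averages as integrals. With $\mu_j=\av{k^{2j}}$, the angular integrals give
\begin{align}
\av{h_x^2}&=\gamma^2\bigl(\tfrac12k_a^4\mu_1-\tfrac14k_a^2\mu_2+\tfrac1{16}\mu_3\bigr),\nonumber\\
\av{h_x^2k^2}&=\gamma^2\bigl(\tfrac12k_a^4\mu_2-\tfrac14k_a^2\mu_3+\tfrac1{16}\mu_4\bigr),\label{moments}\\
\av{h_xk_x}&=\gamma\bigl(\tfrac18\mu_2-\tfrac12k_a^2\mu_1\bigr).\nonumber
\end{align}
With $k_T^2=2m^*T$ and $F_s(\zeta)=-{\rm Li}_s(-\zeta)$,
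\begin{equation}
\mu_j=j!\,k_T^{2j}\,\frac{F_{j+1}(\zeta_+)-F_{j+1}(\zeta_-)}{F_1(\zeta_+)-F_1(\zeta_-)}.
\end{equation}
The fugacities follow from $F_1(\zeta_\pm)=\pi N(1\pm P)/(m^*T)$.

For a nondegenerate gas we can also determine the form of the SDT itself. In this limit $m_\kk$ is $P$ times a fixed Maxwellian, and $G=W$ is independent of $P$. The inner product and $C$ are then independent of $P$, while $L=PL_1$. Let $\lambda_j>0$ be the eigenvalues of $\nu L_1^{-1/2}CL_1^{-1/2}$, and let $r_j$ be the squared components of $L_1^{-1/2}h_x$ along its eigenvectors. Equation~(\ref{z}) becomes
\begin{equation}
\Gamma(P)=\sum_j\frac{r_j\lambda_j}{\lambda_j^2+P^2},\qquad\sum_jr_j=PR(P)\equiv R_1 .
\end{equation}
Thus $\Gamma$ decreases strictly with $P$, while $P^2\Gamma$ increases strictly. For $P'>P$ and any scattering,
\begin{equation}
1<\tau(P')/\tau(P)<(P'/P)^2 .
\end{equation}
The growth of the SDT with polarization is therefore a general property of the nondegenerate gas. In addition, Eq.~(\ref{floor}) gives $\bar P(t)\ge P_0-\frac34R_1t$ in the Voigt configuration, up to the averaging error. No scattering can remove the polarization faster than at this constant speed.

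\subsection{Temperature, density and well width dependence}

The simplest case is a nondegenerate gas with $q_0\ll k_T\ll k_a$. Then $h_x=-\beta k_x$ with $\beta=\gamma k_a^2$, and $\kk-\kk'$ is Gaussian with $\avv{q^2}=2k_T^2$. Equation~(\ref{Rbounds}) gives
\begin{equation}
\sqrt{\frac2\pi}\le\frac{vNP}{\beta^2k_T^3}\,R\le\frac{3\sqrt{2\pi}}8 ,
\end{equation}
so that the middle expression lies between $0.79$ and $0.94$. Equation~(\ref{closed}), with $\bar q=2k_T$, replaces it by $1$. In this case the optimal limit exceeds the closed form by at most $26\%$. The closed form reads
\begin{equation}
\tau\ge\frac{8e^2NP\,a^4}{3\pi^3\kappa_0\gamma^2(2m^*T)^{3/2}} .
\end{equation}
The limit is proportional to the spin density and to $a^4$, and it falls as $T^{-3/2}$.

As an example of a partly degenerate gas we take the parameters of Ref.~\onlinecite{weng}: $N=4\times10^{11}$~cm$^{-2}$, $a=15$~nm, $T=120$~K, $m^*=0.067m_0$ and $\kappa_0=12.9$. The expression for $\gamma$ given there yields about $11.4$~eV\,\AA$^3$ when $m_{cv}=m_0$. For $P\to1$ we have $\zeta_+=14.9$ and
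\[
\mu_j/k_T^{2j}=1.89,\;5.63,\;21.8,\;102\qquad(j=1,\dots,4).
\]
Equation~(\ref{moments}) then gives $\av{h_x^2}^{1/2}=0.052$~meV and $\bar q=0.033$~\AA$^{-1}$. With $q_0=0.0092$~\AA$^{-1}$ we find $\Delta=6.6$~meV. The Zeeman energy at 4~T is $0.10$~meV. Both small energies are thus of order $10^{-2}\Delta$, and Eq.~(\ref{closed}) gives
\begin{equation}
\tau\gtrsim2.1~{\rm ns}
\end{equation}
whatever the phonon, impurity and Coulomb scattering rates may be.

This limit lies above the 720~ps computed in Ref.~\onlinecite{weng} for the same nominal parameters. That value comes from the envelope of a decaying signal, and the scale quoted there for the HF field (40~T, or 1~meV) is well below $\Delta$. We have not identified the origin of the difference. Equation~(\ref{closed}) offers a simple independent check on numerical solutions at high polarization.

\section{Conclusion}

We have shown that the exchange interaction places a scattering-independent limit on the DP spin dephasing of a polarized electron gas. At weak spin-orbit coupling, the polarization given by the full kinetic Bloch equations follows Eq.~(\ref{reduced}), with an error that is uniform from the collisionless limit to motional narrowing. The complex rate in that equation lies in a disc fixed by the exchange operator alone. This gives the optimal bound $\tau\ge4/(3R)$ in the Voigt configuration and the bound (\ref{time}) on the decay time.

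Earlier work obtained the enhancement of the SDT for specified scattering rates or within a relaxation-time model. The present bounds hold for all scattering rates at once. Their closed form, Eq.~(\ref{closed}), requires only the band parameters, the density, the temperature and the polarization. They also turn the relaxation-time estimate into an inequality, and for a nondegenerate gas the SDT is proved to increase with the polarization.

We have taken the kinetic equations as given, with Markovian scattering and bare energies in the conservation laws. The reduction in Sec.~III(A) is proved for a finite grid, for $0<P<1$, and for Zeeman and spin-orbit energies small compared with the exchange energy. Its error constant may depend on the grid, and we have not shown that it stays bounded in the continuum limit. The inequalities of Secs.~III(B) and III(C) contain no grid-dependent constants.

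\end{document}
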